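# A short proof of well-posedness for the gauge-covariant wave equation with space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Rodnianski proved almost sure global well-posedness for a gauge-covariant wave equation on $\mathbb T^2$ forced by space-time white noise. We give a short, self-contained proof. We show that the propagators of the unforced equation converge in operator norm at positive regularity. The white noise is then handled by the Itô isometry and a one-line Hilbert–Schmidt inequality. The proof allows initial data of any positive regularity.

## 1. Introduction

### The theorem

We work on $\mathbb R\times\mathbb T^2$ with signature $(-++)$ and write $f=\sum_{k\in\mathbb Z^2}\hat f(k)e^{ik\cdot x}$. Greek indices run over $0,1,2$, and $j$ runs over $1,2$. Put
$$\Lambda=(1-\Delta)^{1/2},\qquad \mathscr H^r=H^r\times H^{r-1},\qquad u[t]=(u(t),\partial_tu(t)).$$
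As in [BR], the parameters $K,N$ are dyadic, and $P_{\le N}$ has symbol $\rho(|k|/N)$. Here $0\le\rho\le1$ is smooth, equals $1$ on $[0,7/8]$, and vanishes beyond $9/8$. Let $P_1=P_{\le1}$ and $P_K=P_{\le K}-P_{\le K/2}$.

The white noise current is given by
$$J^j=\sum_ke^{ik\cdot x}\partial_tW^j_k,\qquad \partial_tJ^0=-\partial_jJ^j,\qquad J^0|_{t=0}=0 .$$
The $W_k^j$ are complex Brownian motions with $\mathbb E|W_k^j(t)|^2=|t|$, independent except for the constraint $W^j_{-k}=\overline{W^j_k}$. Let $\zeta=\partial_tZ$ be a complex space-time white noise independent of $J$.

Let $A$ solve $\partial_\alpha\partial^\alpha A^\beta=J^\beta$ with $A[0]=0$. It satisfies the Lorenz condition $\partial_\alpha A^\alpha=0$. Put $A_{\le N}=P_{\le N}A$ and $A_K=P_KA$, and let $\phi_N$ solve
$$\partial_\alpha\partial^\alpha\phi_N+2i\partial_\alpha(A^\alpha_{\le N}\phi_N)=Q_N\phi_N+\zeta,\qquad \phi_N[0]=(\phi_0,\phi_1).\tag{1}$$
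Here $Q_N=A_{\le N,\alpha}A_{\le N}^\alpha-m_N^2$, and the counterterm $m_N^2$ is the divergent part of $\mathbb E[A_{\le N,\alpha}A_{\le N}^\alpha]$:
$$m_N^2(t)=-\tfrac12c_N|t|,\qquad c_N=\sum_{k\ne0}\rho(|k|/N)^2|k|^{-2}.\tag{2}$$

**Theorem 1.** *Let $\sigma,\delta>0$ and $(\phi_0,\phi_1)\in\mathscr H^\sigma$. Almost surely, $A_{\le N}[t]$ and $\phi_N[t]$ converge in $C([-T,T];\mathscr H^{-\delta})$ as $N\to\infty$, for every $T>0$.*

The case $\sigma=1/4$ is the main theorem of [BR].

**The constant in (2).** The arXiv version of [BR] prints $\frac52=1+\frac32$ in place of $-\frac12=1-\frac32$. This is a sign slip: its covariance lemma gives $A_0A^0=-(A^0)^2$ a positive mean. Only the mean computation in Lemma 4(c) below depends on this sign. Our proof therefore also covers the constant $\frac52$ if $A_\alpha A^\alpha$ is read as $\sum_\alpha(A^\alpha)^2$. For the Minkowski contraction, the appendix shows that the theorem fails with any constant other than $-\frac12$.

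### Previous work and what is new

The only previous proof I know of is the one in [BR]. It splits $\phi_N$ into a rough part, defined through a paradifferential resolvent, and a smoother remainder. It then requires:

- three random operator estimates in $X^{s,b}$ spaces, based on the random tensor estimate of [DNY];
- resolvent and commutator bounds;
- probabilistic product estimates for the rough part;
- separate arguments for the remainder and for $\partial_t\phi_N$.

Kaneshiro [K] has since simplified the proof of the tensor estimate, which leaves these steps in place.

We do not decompose the solution. Consider the unforced equation, which by the Lorenz condition reads
$$\partial_t^2u=\Delta u+2iA^\alpha_{\le N}\partial_\alpha u-Q_Nu.\tag{3}$$
Its coefficients are trigonometric polynomials in $x$ and continuous in $t$. So for fixed $N$ it is a bounded perturbation of the free equation on every $\mathscr H^r$, and it has a propagator $S_N(t,s):u[s]\mapsto u[t]$. Our main step is the following new statement.

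**Theorem 2.** *Let $0<\sigma\le\frac12$ and $T>0$. Almost surely there is $C=C(J,\sigma,T)<\infty$ such that, for all $N\ge2$,*
$$\sup_{0\le s\le t\le T}\|S_N(t,s)-S_{N/2}(t,s)\|_{\mathscr H^\sigma\to\mathscr H^\sigma}\le CN^{-\sigma/6}.$$

The idea is as follows. After a change of variable and conjugation by the free flow, (3) becomes an ODE whose generator has norm $O(N^\varepsilon)$. The time integral of the dyadic increment of this generator is $O(N^{-c})$. One integration by parts then gives Theorem 2. Any $c>0$ suffices, so crude estimates are enough. Theorem 1 follows quickly, because a bounded operator $H^{\sigma-1}\to\mathscr H^\sigma$ is automatically Hilbert–Schmidt from $L^2$ to $\mathscr H^{-\delta}$.

**Credit.** From [BR] I take the use of the Lorenz condition to move the derivative, the use of the independence of $J$ and $\zeta$, and the resonance geometry, including the linearization of the phase at very high frequency. Lemma 3 is the noncommutative Khintchine inequality [LP], with the proof given in [vH]. It is applied to time-integrated random potentials in [BDH]. Integrated random operators in the interaction picture are used for wave equations with multiplicative noise in [CLO, C]. Lemma 7 is a variant of Opial's continuous dependence theorem [O]. All the lemmas are proved below.

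### Conventions

By time reversal ($t\to-t$, $A^0\to-A^0$) and a countable union, it suffices to work on a fixed interval $[0,T]$. We may assume $0<\sigma\le\frac12$. Constants may depend on $T,\sigma,\delta$.

We write $\|\cdot\|_{r\to r'}$ for the operator norm $H^r\to H^{r'}$. In Sections 2 and 3, $\|\cdot\|$ is the operator norm on $L^2$ or $\mathbb C^d$. The sharp Fourier projections onto $|n|\le M$ and $|n|>M$ are $\Pi_{\le M}$ and $\Pi_{>M}$.

For random $x_K\ge0$ and deterministic $y_K>0$, write $x_K\prec y_K$ if almost surely $\sup_KK^{-\varepsilon}x_K/y_K<\infty$ for every $\varepsilon>0$. For time-dependent quantities, this is meant uniformly in time. Since $\sum_KK^{-\varepsilon}<\infty$,
$$\mathbb Ex_K\lesssim_\varepsilon K^\varepsilon y_K\ \text{ for all }\varepsilon>0\quad\Longrightarrow\quad x_K\prec y_K.\tag{4}$$

## 2. Gaussian estimates

**Lemma 3.** *Let $X_1,\dots,X_r$ be centered Gaussian $d\times d$ complex matrices with $\|\mathbb EX_l^*X_l\|\le v^2$ and $\|\mathbb EX_lX_l^*\|\le v^2$. Then $\mathbb E\max_l\|X_l\|\lesssim_\varepsilon(rd)^\varepsilon v$ for every $\varepsilon>0$.*

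*Proof.* Write $H=\begin{pmatrix}0&X_l\\X_l^*&0\end{pmatrix}=\sum_ig_iH_i$, with independent standard real Gaussians $g_i$ and deterministic Hermitian $H_i$. Then $\sum_i H_i^2=\mathbb EH^2\le v^2$. For an integer $p\ge1$, Gaussian integration by parts gives
$$\mathbb E\operatorname{tr}H^{2p}=\sum_i\sum_{q=0}^{2p-2}\mathbb E\operatorname{tr}(H_iH^qH_iH^{2p-2-q})\le 2p\,v^2\,\mathbb E\operatorname{tr}H^{2p-2}.$$
Indeed, in an eigenbasis of $H$ the middle trace is $\sum_{a,b}|(H_i)_{ab}|^2\lambda_a^q\lambda_b^{2p-2-q}$, which is at most $\operatorname{tr}(H_i^2H^{2p-2})$ by the weighted AM–GM inequality. By induction, $\mathbb E\max_l\|X_l\|^{2p}\le2rd\,(2pv^2)^p$. Now take $p$ large. ∎

For $k\neq0$, Duhamel's formula and the Lorenz condition give
$$\hat A^j(t,k)=-\frac1{|k|}\int_0^t\sin((t-r)|k|)\,dW^j_k(r),\qquad \hat A^0(t,k)=\frac{ik_j}{|k|^2}\int_0^t\big(1-\cos((t-r)|k|)\big)\,dW_k^j(r).\tag{5}$$
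Also $\hat A^j(t,0)=-\int_0^t(t-r)\,dW^j_0(r)$ and $\hat A^0(t,0)=0$. In particular each mode is $C^1$ in time, and
$$\mathbb E|\hat A(t,k)|^2\lesssim\langle k\rangle^{-2},\qquad\mathbb E\big[\hat A^\alpha(t,k)\overline{\hat A^\beta(s,l)}\big]=0\quad\text{for }k\ne l.\tag{6}$$

**Lemma 4.** *Let $q_N=Q_N-Q_{N/2}$. Then:*

(a) $\max_k\big(K|\hat A_K(t,k)|+|\partial_t\hat A_K(t,k)|\big)\prec1$.

(b) $\|A_K\|_{L^\infty}\prec1$, *and hence* $\|A_{\le N}\|_{L^\infty}+\|Q_N\|_{L^\infty}\prec1$.

(c) $\mathbb E|\hat q_N(t,n)|^2\lesssim N^{-2}\log N$, *uniformly in $t$ and $n$.*

*Proof.* (a) By (5), $K\hat A_K$ and $\partial_t\hat A_K$ are combinations, with bounded coefficients, of the martingales $\int_0^te^{-i\nu r|k|}dW_k^j(r)$, where $\nu\in\{0,\pm1\}$. By Doob's inequality, the supremum of each has $L^p(\Omega)$ norm $O_p(1)$. There are $O(K^2)$ of them, so their maximum has expectation $O_p(K^{2/p})$. Apply (4).

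(b) By (a), $\|\nabla_{t,x}A_K\|_{L^\infty}\prec K^2$. So it suffices to bound $A_K$ on a space-time grid of mesh $K^{-2}$. Each value is Gaussian with variance $O(1)$, and Lemma 3 applies with $d=1$. For the second claim, sum over $K\le N$ and use $c_N\lesssim\log(2N)$.

(c) The Itô isometry in (5) gives
$$\sum_j\mathbb E|\hat A^j(t,k)|^2=\frac t{|k|^2}+O(|k|^{-3}),\qquad\mathbb E|\hat A^0(t,k)|^2=\frac{3t}{2|k|^2}+O(|k|^{-3}).$$
By (6), $\mathbb Eq_N$ is constant in $x$. By (2), its size is $O(\sum_{|k|\sim N}|k|^{-3})=O(N^{-1})$.

Up to a deterministic term, $q_N=(A_{\le N}+A_{\le N/2})_\alpha A_N^\alpha$. Its $n$th Fourier coefficient is a sum over pairs $k+l=n$ with $|k|\le2N$ and $|l|\sim N$. By Wick's formula and (6), terms with different unordered pairs $\{k,l\}$ are uncorrelated. Hence the variance is $\lesssim N^{-2}\sum_{|k|\le2N}\langle k\rangle^{-2}\lesssim N^{-2}\log N$. ∎

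## 3. The gain from integrating in time

Call an operator $Y$ on $L^2$ *$K$-banded* if its Fourier matrix $Y_{mn}$ vanishes unless $K/3\le|m-n|\le2K$. Multiplication by $P_Kf$ is an example when $K\ge2$.

Tile $\mathbb Z^2$ by squares $\mathcal S$ of side $K$, with Fourier projections $\Pi_{\mathcal S}$. The functions $Y\Pi_{\mathcal S}f$ have boundedly overlapping Fourier supports, so
$$\|Y\|_{r\to r}\lesssim\sup_{\mathcal S}\|Y\Pi_{\mathcal S}\|_{r\to r}.\tag{7}$$
Define
$$Y_{\rm hi}=Y\Pi_{>K/4},\qquad Y_{\rm lo}=Y\Pi_{\le K/4},\qquad Y_\circ=\Pi_{>\sqrt K}\,Y\,\Pi_{>\sqrt K}.$$
Finitely many $K$ do not affect $\prec$, so in this section we take $K\ge256$.

**Lemma 5.** *If $Y$ is $K$-banded, then*
$$\|Y_{\rm hi}\|_{\sigma\to\sigma-1}+\|Y_{\rm lo}\|_{\sigma\to\sigma-1}\lesssim K^{-\sigma}\|Y\|,\tag{8}$$
$$\|Y_{\rm hi}\|_{\sigma\to\sigma}+\|Y_{\rm lo}\|_{\sigma-1\to\sigma-1}\lesssim\|Y_\circ\|+K^{-\sigma/2}\|Y\|.\tag{9}$$

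*Proof.* The input frequencies of $Y_{\rm hi}$ exceed $K/4$, and the output frequencies of $Y_{\rm lo}$ are at least $K/12>\sqrt K$. Hence
$$\|Y_{\rm hi}\|_{\sigma\to0}\lesssim K^{-\sigma}\|Y\|,\qquad\|Y_{\rm lo}\|_{0\to\sigma-1}\lesssim K^{\sigma-1}\|Y\|.\tag{10}$$
This gives (8), since $\sigma\le\frac12$. For (9), write
$$Y_{\rm hi}=(Y_\circ)_{\rm hi}+\Pi_{\le\sqrt K}Y_{\rm hi},\qquad Y_{\rm lo}=(Y_\circ)_{\rm lo}+Y_{\rm lo}\Pi_{\le\sqrt K}.$$
By (10), the second terms contribute $O(K^{-\sigma/2}\|Y\|)$.

On each square $\mathcal S$, the input frequencies of $(Y_\circ)_{\rm hi}$ have comparable size, and its output frequencies are at most a constant times larger. So (7) gives $\|(Y_\circ)_{\rm hi}\|_{\sigma\to\sigma}\lesssim\|Y_\circ\|$. Finally, $(Y_\circ)_{\rm lo}$ maps frequencies $\lesssim K$ to frequencies $\gtrsim K$, so its norm on $H^{\sigma-1}$ is $\lesssim\|Y_\circ\|$. ∎

The next lemma is the only place where dispersion is used.

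**Lemma 6.** *Fix $\alpha$ and $\nu_1,\nu_2\in\{\pm1\}$, and let*
$$Y(t)=\int_0^te^{i\nu_1s\Lambda}A_K^\alpha(s)\,e^{i\nu_2s\Lambda}\,ds.$$
*Then $\|Y_\circ(t)\|\prec K^{-1/10}$.*

*Proof.* The operator $Y(t)$ is $K$-banded, with entries
$$Y_{mn}(t)=\int_0^te^{is(\nu_1\langle m\rangle+\nu_2\langle n\rangle)}\hat A^\alpha_K(s,m-n)\,ds.$$

*Step 1: variances.* Put $k=m-n$. Insert (5), exchange the two time integrals, and apply the Itô isometry. This gives
$$\mathbb E|Y_{mn}(t)|^2\lesssim K^{-2}\sum_{\nu\in\{0,\pm1\}}\big\langle\nu_1|m|+\nu_2|n|+\nu|k|\big\rangle^{-2}.\tag{11}$$
Fix $n$ with $|n|>\sqrt K$. Call $k$, with $K/3\le|k|\le2K$, *resonant* if for some $\nu\in\{0,\pm1\}$
$$\Big||n+k|-\big||n|+\nu|k|\big|\Big|\le K^{1/10}.\tag{12}$$

If $\nu=0$, then $n+k$ lies within $K^{1/10}$ of a circular arc of length $O(K)$. This leaves $O(K^{11/10})$ choices of $k$.

If $\nu=\pm1$, multiply (12) by $|n+k|+\big||n|+\nu|k|\big|\le2(|n|+|k|)$. We get $\big|n\cdot k-\nu|n||k|\big|\le K^{1/10}(|n|+|k|)$. So the angle $\vartheta$ between $n$ and $k$ satisfies $|\cos\vartheta-\nu|\lesssim K^{-2/5}$, whence $|\sin\vartheta|\lesssim K^{-1/5}$. Thus $k$ lies in an $O(K)\times O(K^{4/5})$ rectangle, which leaves $O(K^{9/5})$ choices.

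The right side of (11) is always $O(K^{-2})$, and it is $O(K^{-2-1/5})$ for nonresonant $k$. The same argument applies with $m$ and $n$ exchanged. Therefore
$$\sup_n\sum_m\mathbb E|(Y_\circ)_{mn}|^2+\sup_m\sum_n\mathbb E|(Y_\circ)_{mn}|^2\lesssim K^{-1/5}.\tag{13}$$

*Step 2: reduction to polynomially many finite matrices.* For $z\in\mathbb Z^2$ let
$$X_z(t)=\big((Y_\circ)_{z+m,z+n}(t)\big)_{|m|,|n|\le4K}.$$
These matrices have dimension $O(K^2)$, and (7) gives $\|Y_\circ(t)\|\lesssim\sup_z\|X_z(t)\|$. Let $\kappa=\sup_{t,k}(|\hat A_K|+|\partial_t\hat A_K|)$, so that $\kappa\prec1$ by Lemma 4(a).

Suppose $|z|\ge K^6$, so that the cutoffs in $Y_\circ$ play no role. If $\nu_1=\nu_2$, one integration by parts shows that the entries of $X_z(t)$ are $O(\kappa K^{-6})$. If $\nu_1=-\nu_2$, the phase is $\nu_1 s$ times
$$\langle z+m\rangle-\langle z+n\rangle=\frac z{|z|}\cdot(m-n)+O(K^{-4}).$$
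In both cases, two such $z$ whose directions differ by at most $K^{-5}$ give entries that differ by $O(\kappa K^{-4})$. For every $z$, changing $t$ by at most $K^{-4}$ also changes the entries by $O(\kappa K^{-4})$. Such changes alter the norm by $O(\kappa K^{-2})$.

Take all $|z|<K^6$, one larger $z$ in each of $O(K^5)$ sectors, and $O(K^4)$ times. This gives a deterministic set $\mathcal F$ of $O(K^{16})$ pairs $(z,t)$ with
$$\sup_t\|Y_\circ(t)\|\lesssim\max_{(z,t)\in\mathcal F}\|X_z(t)\|+\kappa K^{-2}.$$

*Step 3: conclusion.* By (6), distinct entries in one row or one column of $X_z(t)$ are orthogonal in $L^2(\Omega)$. So $\mathbb EX_z^*X_z$ and $\mathbb EX_zX_z^*$ are diagonal, and by (13) they have norm $O(K^{-1/5})$. Lemma 3 and (4) finish the proof. ∎

## 4. Convergence of the propagators

**Lemma 7.** *Let $B_N(t)$, $0\le t\le T$, be strongly continuous families of bounded operators on a Hilbert space. Let $R_N(t,s)$ solve $\partial_tR_N=B_N(t)R_N$ with $R_N(s,s)=1$. Put*
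$$I_N(t)=\int_0^t(B_N-B_{N/2})\,dr,\qquad e_N=\sup_t\|I_N\|\,\Big(2+T\sup_t\|B_N\|+T\sup_t\|B_{N/2}\|\Big).$$
*If $\sum_Ne_N<\infty$, then $M=\sup_N\sup_{s\le t}\|R_N(t,s)\|$ is finite, and $\|R_N(t,s)-R_{N/2}(t,s)\|\le M^2e_N$ for $s\le t$.*

*Proof.* Duhamel's formula and integration by parts, in the strong sense, give
$$\begin{aligned}R_N(t,s)-R_{N/2}(t,s)&=\int_s^tR_{N/2}(t,r)\,I_N'(r)\,R_N(r,s)\,dr\\&=\Big[R_{N/2}(t,r)I_N(r)R_N(r,s)\Big]_{r=s}^{r=t}+\int_s^tR_{N/2}(t,r)\,(B_{N/2}I_N-I_NB_N)(r)\,R_N(r,s)\,dr.\end{aligned}$$
For $h>0$ let $M_N=\sup_{0\le t-s\le h}\|R_N(t,s)\|\in[1,\infty)$. Then
$$\|R_N(t,s)-R_{N/2}(t,s)\|\le e_NM_NM_{N/2}\qquad(0\le t-s\le h).\tag{14}$$
Thus $M_N\le M_{N/2}+e_NM_NM_{N/2}$, which is the same as $M_N^{-1}\ge M_{N/2}^{-1}-e_N$.

Choose $N_0$ with $\sum_{N>N_0}e_N\le\frac14$. Then choose $h$ so small that $M_N\le2$ for all $N\le N_0$. It follows that $M_N\le4$ for every $N$. Composing propagators gives $M\le4^{\lceil T/h\rceil}$. Now apply (14) with $h=T$. ∎

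### Proof of Theorem 2

*Step 1: a first-order system.* Define the operators
$$L_N^\alpha=2i\sum_{K\le N}(A_K^\alpha)_{\rm hi},\qquad U_N^\alpha=2i\sum_{K\le N}(A_K^\alpha)_{\rm lo}.$$
Each $A_K$ satisfies the Lorenz condition, so
$$2iA_{\le N}^\alpha\partial_\alpha u=\partial_\alpha(L_N^\alpha u)+U_N^\alpha\partial_\alpha u.$$
Let $u$ solve (3) with smooth data, and set $w=\partial_tu-L_N^0u$. Since $\Delta=1-\Lambda^2$, equation (3) becomes
$$\partial_t\binom uw=(\mathcal D+V_N+F_N)\binom uw,$$
where
$$\mathcal D=\begin{pmatrix}0&1\\-\Lambda^2&0\end{pmatrix},\quad V_N=\begin{pmatrix}L_N^0&0\\\partial_jL_N^j+U_N^j\partial_j&U_N^0\end{pmatrix},\quad F_N=\begin{pmatrix}0&0\\1+U_N^0L_N^0-Q_N&0\end{pmatrix}.$$
Norms of such $2\times2$ operator matrices are taken on $\mathscr H^\sigma$. The free flow is unitary there, and
$$e^{t\mathcal D}=\sum_{\nu=\pm1}e^{i\nu t\Lambda}\Gamma_\nu,\qquad\Gamma_\nu=\frac12\begin{pmatrix}1&-i\nu\Lambda^{-1}\\i\nu\Lambda&1\end{pmatrix},\qquad\|\Gamma_\nu\|=1.$$
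We will apply Lemma 7 to $B_N(t)=e^{-t\mathcal D}(V_N+F_N)(t)\,e^{t\mathcal D}$.

*Step 2: the term $V_N$.* By Lemma 4(b), (9) and (8),
$$\|L^\alpha_N\|_{\sigma\to\sigma}+\|U^\alpha_N\|_{\sigma-1\to\sigma-1}\prec1,\qquad\|L^\alpha_N-L^\alpha_{N/2}\|_{\sigma\to\sigma-1}+\|U^\alpha_N-U^\alpha_{N/2}\|_{\sigma\to\sigma-1}\prec N^{-\sigma}.\tag{15}$$
In particular $\|V_N\|\prec1$. Fourier multipliers commute, so
$$\int_0^te^{-s\mathcal D}(V_N-V_{N/2})e^{s\mathcal D}ds=2i\sum_{\nu_1,\nu_2}\Gamma_{-\nu_1}\begin{pmatrix}Y^0_{\rm hi}&0\\\partial_jY^j_{\rm hi}+Y^j_{\rm lo}\partial_j&Y^0_{\rm lo}\end{pmatrix}\Gamma_{\nu_2}.\tag{16}$$
Here $Y^\alpha$ is the operator of Lemma 6 with $K=N$ and signs $\nu_1,\nu_2$. Lemma 4(b) gives $\|Y^\alpha\|_{0\to0}\prec1$. By (9) and Lemma 6, the norm of (16) is $\prec N^{-1/10}+N^{-\sigma/2}$.

*Step 3: the term $F_N$.* By (15) and Lemma 4(b), $\|F_N\|\prec1$. By (15), the operator
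$$U_N^0L_N^0-U^0_{N/2}L^0_{N/2}=(U_N^0-U^0_{N/2})L_N^0+U^0_{N/2}(L_N^0-L^0_{N/2})$$
has norm $\prec N^{-\sigma}$ from $H^\sigma$ to $H^{\sigma-1}$.

For multiplication by $q_N=\sum_KP_Kq_N$, apply (8) to the pieces with $K>N^{1/4}$. Since the $P_K$ are uniformly bounded on $L^\infty$, we get, for large $N$,
$$\|q_N(t)\|_{\sigma\to\sigma-1}\lesssim\sum_{|n|\le2N^{1/4}}|\hat q_N(t,n)|+N^{-\sigma/4}\|q_N(t)\|_{L^\infty}.$$
By Lemma 4(c) and (4), the time integral of the sum is $\prec N^{-1/2}$. With Lemma 4(b), this gives
$$\int_0^T\|q_N(t)\|_{\sigma\to\sigma-1}\,dt\prec N^{-\sigma/4}.\tag{17}$$

*Step 4: conclusion.* We have shown that $\|B_N\|\prec1$ and $\|I_N\|\prec N^{-\sigma/5}$. Hence $e_N\prec N^{-\sigma/5}$, and Lemma 7 applies almost surely. Undoing the changes of variable and using the density of smooth data,
$$S_N(t,s)=\begin{pmatrix}1&0\\L_N^0(t)&1\end{pmatrix}e^{t\mathcal D}R_N(t,s)\,e^{-s\mathcal D}\begin{pmatrix}1&0\\-L_N^0(s)&1\end{pmatrix}.$$
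By (15) and Lemma 7, each factor has dyadic increments of norm $\prec N^{-\sigma/5}$, and is therefore bounded uniformly in $N,t,s$. Thus $\|S_N-S_{N/2}\|\prec N^{-\sigma/5}$, which implies Theorem 2. ∎

## 5. Adding the white noise

**Lemma 8.** *If $a,b\ge0$ and $a+b>1$, then*
$$\|G\|_{\mathrm{HS}(L^2,\mathscr H^{-\delta})}\lesssim_{a,b}\|G\|_{H^{-b}\to\mathscr H^{a-\delta}}.$$

*Proof.* Normalize the right side to $1$. In orthonormal Fourier bases, each of the two components of $G:L^2\to\mathscr H^{-\delta}$ has matrix $\langle m\rangle^{-a}g_{mn}\langle n\rangle^{-b}$, where $g$ is a contraction on $\ell^2$. The rows and columns of $g$ have $\ell^2$ norm at most $1$, so
$$\sum_{m,n}\frac{|g_{mn}|^2}{\langle m\rangle^{2a}\langle n\rangle^{2b}}\le\sum_{m,n}|g_{mn}|^2\big(\langle m\rangle^{-2(a+b)}+\langle n\rangle^{-2(a+b)}\big)\le2\sum_{n\in\mathbb Z^2}\langle n\rangle^{-2(a+b)}<\infty.\qquad∎$$

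### Proof of Theorem 1

Lemma 4(a) gives $\|A_K[t]\|_{\mathscr H^{-\delta}}\prec K^{-\delta}$, so $A_{\le N}[t]$ converges as claimed.

Now fix a realization of $J$ for which Theorem 2 and Lemma 4(b) hold. From here on, constants may depend on this realization, and $\mathbb E_\zeta$ denotes expectation in the independent noise $\zeta$. With $\iota f=(0,f)$, Duhamel's formula for (1) reads
$$\phi_N[t]=S_N(t,0)(\phi_0,\phi_1)-\int_0^tS_N(t,s)\,\iota\,dZ(s).$$
Since $J$ is fixed, the last term is an ordinary Wiener integral in $\mathscr H^{-\delta}$. The first term converges in $C([0,T];\mathscr H^\sigma)$ by Theorem 2. The dyadic increment of the integral is
$$\xi_N(t)=\int_0^TG_N(t,s)\,dZ(s),\qquad G_N(t,s)=\mathbf 1_{s\le t}\,\big(S_N(t,s)-S_{N/2}(t,s)\big)\iota .$$
It remains to show that $\sum_N\sup_t\|\xi_N(t)\|_{\mathscr H^{-\delta}}<\infty$ almost surely.

Put $c=\sigma/6$. We have
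$$\|G_N(t,s)\|_{H^{\sigma-1}\to\mathscr H^\sigma}\lesssim N^{-c},\qquad\|G_N(t,s)-G_N(t',s)\|_{H^{\sigma-1}\to\mathscr H^{\sigma-1}}\lesssim N^2|t-t'|.$$
The first bound is Theorem 2. For the second, Lemma 4(b) and Bernstein's inequality give $\|A_{\le N}\|_{C^1_x}+\|Q_N\|_{L^\infty}\lesssim N^2$. Equation (3) and the uniform boundedness of $S_N$ then give $\|\partial_tS_N\|_{\mathscr H^\sigma\to\mathscr H^{\sigma-1}}\lesssim N^2$. The indicator causes no jump, because $G_N(s,s)=0$.

Fix $0<\theta<\min(\delta,c/6)$. Interpolating between the two bounds gives
$$\|G_N(t,s)-G_N(t',s)\|_{H^{\sigma-1}\to\mathscr H^{\sigma-\theta}}\lesssim N^{-c/2}|t-t'|^\theta .$$
Apply Lemma 8 with $a=\sigma-\theta+\delta$ and $b=1-\sigma$. The same bound then holds in $\mathrm{HS}(L^2,\mathscr H^{-\delta})$. By the Itô isometry and the equivalence of Gaussian moments, for every $p\ge2$,
$$\big(\mathbb E_\zeta\|\xi_N(t)-\xi_N(t')\|^p_{\mathscr H^{-\delta}}\big)^{1/p}\lesssim_pN^{-c/2}|t-t'|^\theta .$$
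Since $\xi_N(0)=0$, Kolmogorov's continuity criterion with $p\theta>1$ yields
$$\mathbb E_\zeta\sup_{t\le T}\|\xi_N(t)\|_{\mathscr H^{-\delta}}\lesssim N^{-c/2}.$$
This is summable over dyadic $N$. So for almost every $J$, the sequence $\phi_N[t]$ converges in $C([0,T];\mathscr H^{-\delta})$ for almost every $\zeta$. Fubini's theorem completes the proof. ∎

## Appendix: the constant in (2) is forced

This appendix is not used above. Replace $m_N^2$ by $m_N^2+\lambda_N|t|$, where $|\lambda_N|\to\infty$. The constant $\frac52$ corresponds to $\lambda_N=3c_N$. We show that the conclusion of Theorem 1, with $\delta=\frac12$, then fails for at least one of the data $(0,0)$ and $(1,0)$.

Suppose it holds for both. The difference $u_N$ of the two solutions converges almost surely in $C([0,T];H^{-1/2})$ to some $u$ with $u(0)=1$. With $Q_N$ as in Section 1, it satisfies
$$\lambda_Nt\,u_N=Q_Nu_N-\partial_\alpha\partial^\alpha u_N-2i\partial_\alpha(A^\alpha_{\le N}u_N).\tag{18}$$
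Treat the left side as a forcing term. Theorem 2 with $\sigma=\frac12$ gives $\sup_t\|u_N\|_{H^{1/2}}\lesssim|\lambda_N|$. By interpolation, $\sup_t\|u_N\|_{H^{1/4}}\lesssim|\lambda_N|^{3/4}$.

By (15) and (17) with $\sigma=\frac14$, both $A_{\le N}u_N$ and $Q_Nu_N$ are $O(|\lambda_N|^{3/4})$ in $L^1_tH^{-3/4}$. Divide (18) by $\lambda_N$ and pass to the limit in distributions. We get $tu=0$, which contradicts continuity and $u(0)=1$. ∎
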